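# A short proof of clique localisation in a growth model with interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menshikov and Shcherbakov proved that a growth process with attractive log-linear interaction on a finite graph localises on a maximal clique, and they found the limiting ratios of the particle counts there. We give a proof of their full theorem in about a page. It uses one bounded submartingale per vertex and Lévy's extension of the Borel–Cantelli lemmas.

## 1. The theorem

Let $G=(V,E)$ be a finite nonempty simple graph, and write $u\sim v$ for adjacency. Start from any configuration $X(0)\in\mathbb Z_+^V$ and add particles one at a time. Let $X_v(n)$ be the number of particles at $v$ at time $n$. Given the history $\mathcal F_n$ up to time $n$, particle $n+1$ lands at $v$ with probability

$$
p_v(n)=\frac{\Gamma_v(n)}{\sum_{w\in V}\Gamma_w(n)},
\qquad\text{where}\quad
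\Gamma_v(n)=\exp\Big(\alpha X_v(n)+\beta\sum_{w\sim v}X_w(n)\Big).
$$

Thus a particle multiplies the rate $\Gamma$ of its own vertex by $e^\alpha$, multiplies the rates of that vertex's neighbours by $e^\beta$, and leaves the other rates unchanged.

**Theorem** (Menshikov–Shcherbakov [1, Theorem 1.1]). *Let $0<\alpha\le\beta$. Almost surely, the set*

$$U=\{v\in V: X_v(n)\to\infty\}$$

*is a maximal clique, and $X_v(n)/X_u(n)\to e^{C_{vu}}$ for all $u,v\in U$. Here $C_{vu}=0$ if $\alpha<\beta$. If $\alpha=\beta$, then $C_{vu}$ is the finite limit of*

$$
K_{vu}(n)=\beta\sum_{w\in V\setminus\{u,v\}}X_w(n)\big[\mathbf 1_{\{w\sim v,\ w\nsim u\}}-\mathbf 1_{\{w\sim u,\ w\nsim v\}}\big].
\tag{1}
$$

In [1] the sum in (1) is written over all $w\in V$, but the terms $w=u,v$ must be read as zero. Otherwise they would add $X_u(n)-X_v(n)$ to the sum, and on a single edge this is a simple symmetric random walk, which has no limit. The constant produced by the proof in [1] is the eventual value of $\log(\Gamma_v/\Gamma_u)$, and it agrees with ours.

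## 2. Previous work and what is new

For cycles with $\alpha=\beta>0$, localisation was proved by Shcherbakov and Volkov [2]. Costa, Menshikov, Shcherbakov and Vachkovskaia [3] treated cycles with site-dependent parameters. For arbitrary graphs, the only proof I know is that of [1], which is also the one outlined in the survey [4]. It has three stages.

1. A greedy algorithm selects an ordered maximal clique. A partition of the graph and an auxiliary measure on paths give a uniform lower bound on the probability of staying in that clique forever.
2. A renewal argument turns this bound into almost sure localisation.
3. The localised process is compared with a process on a complete graph. When $\alpha<\beta$, the latter is analysed using a quadratic Lyapunov function, Foster's criterion and an excursion estimate.

What is new here is the proof, which needs none of these constructions. The one-step inequality (3) below shows that a vertex whose non-neighbours receive infinitely many particles becomes negligible compared with them. That $U$ is a maximal clique then follows deterministically, and the ratios are read off from the formula for $p_v/p_u$. The process is never restarted, conditioned on localisation or compared with another process.

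The proof does not use the assumption in [1] that $G$ is connected. When $\alpha<\beta$ it also gives an error term not stated there: almost surely,

$$X_v(n)=n/|U|+O(\log n)\qquad\text{for all } v\in U.$$

One elementary observation is shared with [1, Proposition 2.2]: relative to its non-neighbours, a vertex gains a factor $e^\alpha$ from each of its own particles and loses nothing from its neighbours' particles. Combining martingale convergence with the conditional Borel–Cantelli lemma is a standard method for reinforced processes; see [5].

## 3. Proof

We use two textbook facts.

- **Doob's convergence theorem** [6, §11.5]. A bounded submartingale converges almost surely.
- **Lévy's extension of the Borel–Cantelli lemmas** [6, §12.15]. For events $A_k\in\mathcal F_k$, put $Y_n=\sum_{k=1}^n\mathbf 1_{A_k}$ and $S_n=\sum_{k=1}^n\mathsf P(A_k\mid\mathcal F_{k-1})$. Almost surely, $S_\infty<\infty$ implies $Y_\infty<\infty$, and $S_\infty=\infty$ implies $Y_n/S_n\to1$.

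Apply the second fact to the events "particle $k$ lands at $v$". Almost surely, for every $v$,

$$
v\in U\iff\sum_n p_v(n)=\infty,
\qquad\text{and in that case}\quad
\frac{X_v(n)}{\sum_{k<n}p_v(k)}\to1.
\tag{2}
$$

For $A\subseteq V$ write $p_A=\sum_{w\in A}p_w$. Let $D_v=\{w\ne v: w\nsim v\}$ be the set of non-neighbours of $v$.

### Step 1. Almost surely, if $D_v$ meets $U$, then $p_v(n)/p_{D_v}(n)\to0$.

Fix $v\in V$, write $D=D_v$, and set

$$
R_n=\frac{p_D(n)}{p_v(n)}=\sum_{w\in D}\frac{\Gamma_w(n)}{\Gamma_v(n)},
\qquad
M_n=e^{-cR_n}\in(0,1],
\qquad
c=\frac{2}{1-e^{-\alpha}}.
$$

There are three possibilities for particle $n+1$.

- It lands at $v$. Then $R_{n+1}=e^{-\alpha}R_n$, so $M_{n+1}=M_ne^{2R_n}\ge M_n(1+2R_n)$.
- It lands at a neighbour of $v$. Then $\Gamma_v$ is multiplied by $e^\beta$, and each rate in $D$ by $e^\beta$ or $1$. So $M_{n+1}\ge M_n$.
- It lands in $D$. Here we use only $M_{n+1}\ge0$.

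Since $R_np_v(n)=p_D(n)$, we get

$$
\mathsf E[M_{n+1}-M_n\mid\mathcal F_n]\ \ge\ M_n\big(2R_np_v(n)-p_D(n)\big)\ =\ M_n\,p_D(n).
\tag{3}
$$

So $M_n$ is a bounded submartingale and converges almost surely. Taking expectations in (3) and summing gives $\mathsf E\sum_nM_np_D(n)\le1$, so $\sum_nM_np_D(n)<\infty$ almost surely.

If $D$ meets $U$, then $\sum_np_D(n)=\infty$ by (2). The limit of $M_n$ must then be $0$, which means that $R_n\to\infty$.

From now on we argue on a single trajectory on which (2) and Step 1 hold for every vertex.

### Step 2. $U$ is a clique.

Let $B=\{v\in U: D_v\cap U\neq\emptyset\}$. We must show that $B$ is empty. Non-adjacency is symmetric, so $D_v\cap U\subseteq B$ for every $v\in B$. By Step 1, for all large $n$ and all $v\in B$,

$$
p_v(n)\le\frac{p_{D_v}(n)}{2|V|}\le\frac{p_B(n)+p_{V\setminus U}(n)}{2|V|}.
$$

Summing over $v\in B$ and rearranging gives $p_B(n)\le p_{V\setminus U}(n)$. The right side is summable by (2), hence so is $p_B(n)$. Since $B\subseteq U$, (2) forces $B=\emptyset$.

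### Step 3. The clique $U$ is maximal.

Suppose that $w\notin U$ is adjacent to every vertex of $U$. Eventually every particle lands in $U$. Each such particle multiplies $\Gamma_w$ by $e^\beta$ and, as $\alpha\le\beta$, multiplies no rate by more. So the positive sequence $p_w(n)$ is eventually nondecreasing, and $\sum_np_w(n)=\infty$. This contradicts (2).

### Step 4. The ratios.

Let $u,v\in U$ be distinct; the case $u=v$ is trivial. Put $Z_n=X_v(n)-X_u(n)$. As $U$ is a clique, only vertices outside $U$ contribute to (1). So $K_{vu}(n)$ is eventually equal to a constant $K$. Since $u\sim v$, the definition of the rates gives

$$
\frac{p_v(n)}{p_u(n)}=e^{K-(\beta-\alpha)Z_n}\qquad\text{for all large }n.
\tag{4}
$$

*Case $\alpha=\beta$.* Then $p_v(n)=e^Kp_u(n)$ for all large $n$, and (2) gives $X_v(n)/X_u(n)\to e^K$.

*Case $\alpha<\beta$.* The probability that particle $n+1$ lands at some vertex $w$ with $p_w(n)<n^{-2}$ is at most $|V|n^{-2}$. By the Borel–Cantelli lemma, after discarding one more null set, this happens only finitely often. Choose $N\ge1$ such that, for all $n\ge N$, it does not happen and (4) holds.

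If $n\ge N$ and $Z_{n+1}>Z_n$, then particle $n+1$ landed at $v$. Hence $Z_{n+1}=Z_n+1$ and

$$
n^{-2}\le p_v(n)\le \frac{p_v(n)}{p_u(n)}=e^{K-(\beta-\alpha)Z_n}.
$$

So $Z$ can increase at time $n\ge N$ only when $Z_n\le (K+2\log n)/(\beta-\alpha)$. By induction,

$$
Z_n\le\max\Big\{Z_N,\ 1+\frac{K+2\log n}{\beta-\alpha}\Big\}\qquad(n\ge N).
$$

Exchanging $u$ and $v$ gives $|X_v(n)-X_u(n)|=O(\log n)$. Since $\sum_{w\in U}X_w(n)=n+O(1)$, every $v\in U$ satisfies $X_v(n)=n/|U|+O(\log n)$. In particular, $X_v(n)/X_u(n)\to1$. ∎

## 4. The case $\beta<\alpha$

The same inequality proves the companion result [1, Theorem 1.2]: if $0<\beta<\alpha$, then almost surely $U$ is a single vertex.

Run Step 1 with $D=V\setminus\{v\}$ and $c=2/(1-e^{\beta-\alpha})$. A particle at $v$ gives $R_{n+1}\le e^{\beta-\alpha}R_n$, hence $M_{n+1}\ge M_n(1+2R_n)$. Every other particle lands in $D$. So (3) and its consequences hold as before.

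If $|U|\ge2$, then $V\setminus\{v\}$ meets $U$ for every $v$, so $p_v(n)\to0$ for every $v$. This contradicts $\sum_vp_v(n)=1$. Since $U$ is nonempty, $|U|=1$.
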